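\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{propA}{Proposition A}
\numberwithin{equation}{subsection}
\numberwithin{lemma}{subsection}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\im}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\title{Local spectral gaps and the zeroes of Taylor series\\
with arithmetic and stationary multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a necessary and sufficient condition on the multipliers $\xi(n)$ for the function
$F_\xi(z)=\sum_{n\ge0}\xi(n)z^n/n!$ to have completely regular growth with indicator $1$.
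For finitely valued $\xi$, it is the absence of long periodic blocks. We also show that
every stationary sequence for which $F_\xi$ has exponential type almost surely gives
completely regular growth.

For integer multipliers that obey no short linear recurrences, the error term is only a
power of the logarithm. In particular, for the M\"obius function,
\[
\int_{-\pi}^{\pi}\bigl|\log|F_\mu(re^{\im\theta})|-r\bigr|\,\rd\theta=O(\log^5r).
\]
Consequently, the zeroes of $F_\mu$ are equidistributed with error $O(r^{1/2+\e})$ in almost
every sector, and $O(r^{2/3+\e})$ uniformly over sectors. The proof uses only the parity of
$\mu(n)$, and under this information the exponent $2/3$ is sharp.
\end{abstract}

\section{Introduction}

A sequence $\xi\colon\bZ_+\to\bC$ generates the Taylor series
\[
F_\xi(z)=\sum_{n\ge0}\xi(n)\frac{z^n}{n!}\,.
\]
We ask for which $\xi$ the function $\log|F_\xi(z)|$ behaves like $|z|$, so that the zeroes
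of $F_\xi$ are equidistributed in angle, and how accurate this asymptotics is. Regularity of
growth was previously established for the following multipliers:

\medskip\noindent
(a) independent identically distributed ones (Littlewood--Offord~\cite{LO},
Kabluchko--Zaporozhets~\cite{KZ});

\medskip\noindent
(b) exponentials with polynomial or power phases (Chen--Littlewood~\cite{CL},
Eremenko--Ostrovskii~\cite{EO}, Borichev--Nishry--Sodin~\cite[Theorems 1 and 2]{BNS});

\medskip\noindent
(c) stationary sequences that are either bounded and mixing, or
Gaussian~\cite[Theorems 3 and 4]{BNS};

\medskip\noindent
(d) Wiener sequences, that is, sequences whose autocorrelations exist, with a spectral
measure of full support (Benatar--Borichev--Sodin~\cite{BBS1}).

\medskip\noindent
Condition (d) covers (b), and it is the most general sufficient condition we know of. Error
terms for several particular sequences were found in~\cite{BBS2}. Here we obtain:

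\medskip\noindent
(i) a condition that is both necessary and sufficient;

\medskip\noindent
(ii) its explicit form for finitely valued sequences;

\medskip\noindent
(iii) regularity of growth for arbitrary stationary sequences;

\medskip\noindent
(iv) a polylogarithmic error term for a class of integer sequences containing the M\"obius
function.

\medskip
The papers \cite{BNS,BBS1,BBS2} use autocorrelations to find many points where $|F_\xi|$ is
large. We keep their subharmonic framework but estimate no correlations. If $e^{-|z|}F_\xi(z)$
is exponentially small on a region, then a long block of $\xi$ has a spectral gap, up to an
exponentially small error (Lemma~\ref{l:fourier}). At this precision a gap is very
restrictive. For integer sequences it forces an exact linear recurrence.

\section{Main results}

\subsection{}
Following \cite{BNS}, we call $\xi$ an \emph{$L$-sequence} if $t^{-1}\log|F_\xi(tz)|\to|z|$
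in $L^1_{\rm loc}(\bC)$ as $t\to\infty$. Let $n_F(r;\theta_1,\theta_2)$ count the zeroes of
$F$ with $|z|\le r$ and $\theta_1\le\arg z\le\theta_2$, and put
\[
E(r;\theta_1,\theta_2)=n_{F_\xi}(r;\theta_1,\theta_2)-\frac{\theta_2-\theta_1}{2\pi}\,r,
\qquad 0<\theta_2-\theta_1\le2\pi .
\]
For $L$-sequences, $E(r;\theta_1,\theta_2)=o(r)$. We always assume that $\xi\not\equiv0$.
Every $L$-sequence satisfies
\begin{equation}\label{eq:sub}
\limsup_{n\to\infty}|\xi(n)|^{1/n}\le1 .
\end{equation}

\medskip\noindent{\bf Definition.}
A point $\la$ of the unit circle $\bT$ is a \emph{local gap} of $\xi$ if there are an open
arc $J\ni\la$, a number $\delta>0$, integers $N_j\to\infty$, and complex measures $\nu_j$ on
$\bT\setminus J$ with $\|\nu_j\|\le e^{o(N_j)}$, such that
\begin{equation}\label{eq:gap}
\Bigl|\xi(n)-\int\zeta^n\,\rd\nu_j(\zeta)\Bigr|\le e^{-\delta N_j},
\qquad N_j\le n\le(1+\delta)N_j .
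\end{equation}

\begin{theorem}\label{t:crit}
Let $\xi$ satisfy \eqref{eq:sub}. Then $\xi$ is an $L$-sequence if and only if it has no
local gaps. More precisely, $F_\xi$ has completely regular growth with indicator $1$ on the
ray through $\bar\la$ if and only if $\la$ is not a local gap.
\end{theorem}

This is a local version of P\'olya's theorem on the indicator diagram. It contains the main
theorem of \cite{BBS1}, and hence Theorems 1 and 2 of \cite{BNS}; see
Section~\ref{s:wiener}. Local bounds for $F_\xi$ were converted into information on blocks
of coefficients, in another way and for another purpose, by Hadassi and Sodin~\cite{HS}.

\subsection{}
For finitely valued sequences the criterion becomes combinatorial.

\begin{theorem}\label{t:finite}
A finitely valued sequence $\xi$ fails to be an $L$-sequence if and only if there are $q\ge1$
and $\delta>0$ such that $\xi$ is $q$-periodic on $[N,(1+\delta)N]$ for infinitely many $N$.
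\end{theorem}

\begin{corollary}
A finitely valued multiplicative function is an $L$-sequence if and only if it is not
periodic and its support is an infinite sequence $n_1<n_2<\dots$ with $n_{j+1}/n_j\to1$.
\end{corollary}

Arithmetic functions are extended by $\xi(0)=0$. The M\"obius function $\mu$ was shown to be
an $L$-sequence in \cite{BBS1} under the binary Chowla conjecture. That conjecture has
recently been proved by OpenAI (see Lichtman~\cite{Li} for the reference and for
improvements), so this case of the Corollary is not new. Our proof does not use it.

\subsection{}
Next, let $\xi$ be random. Put $f_\xi(w)=\sum_{n\ge0}\xi(n)w^{-n-1}$.

\begin{theorem}\label{t:stat}
Let $\xi$ be a stationary sequence such that, almost surely, $F_\xi$ is a non-zero entire
function of exponential type. Then, almost surely, $f_\xi$ converges for $|w|>1$, the set
$\sigma$ of its singular points on $\bT$ is non-empty, and
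\begin{equation}\label{eq:crg}
\frac{\log|F_\xi(tz)|}{t}\underset{t\to\infty}\longrightarrow
\max_{\zeta\in\sigma}{\rm Re}\,(\zeta z)\qquad\text{in }L^1_{\rm loc}(\bC).
\end{equation}
If $\xi$ is ergodic, then $\sigma$ is not random.
\end{theorem}

The hypothesis is clearly necessary for \eqref{eq:crg}. The type is finite, for instance,
when $\log^+|\xi(0)|$ is integrable. Earlier results required independence, Gaussianity, or
a second moment together with ergodicity and full spectrum \cite[Corollary~1]{BBS1}. For
square integrable ergodic sequences, $\sigma$ is the support of the spectral measure, up to
orientation \cite[Section~2]{BSW}.

\subsection{}
We turn to error terms.

\medskip\noindent{\bf Definition.}
The sequence $\xi$ \emph{obeys a recurrence of order $D$} on an interval $I$ if there are
numbers $p_0,\dots,p_D$, not all zero, such that $\sum_jp_j\xi(n+j)=0$ whenever
$[n,n+D]\subset I$.

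\begin{theorem}\label{t:int}
Let $\xi\colon\bZ_+\to\bZ$ have at most polynomial growth, and let $\kappa\ge0$,
$0<c_0\le\frac12$. Suppose that, for all large integers $N$ and all integers $L$ with
$\sqrt N\log N\le L\le N$, the sequence $\xi$ obeys no recurrence of order
$\lfloor c_0L/\log^\kappa N\rfloor$ on $[N,N+L]$. Put $\Lambda(r)=\log^{\kappa+2}r$. Then
\begin{equation}\label{eq:main}
\int_{-\pi}^{\pi}\bigl|\log|F_\xi(re^{\im\theta})|-r\bigr|\,\rd\theta=O(\Lambda(r)),
\qquad r\to\infty .
\end{equation}
Furthermore,

\smallskip\noindent{\rm (a)} $F_\xi$ has $r+O(\sqrt{r\Lambda(r)})$ zeroes in the disk
$\{|z|\le r\}$;

\smallskip\noindent{\rm (b)} $E(r;\theta_1,\theta_2)=O(r^{1/2+\e})$ for almost all
$\theta_1,\theta_2$ and every $\e>0$;

\smallskip\noindent{\rm (c)} $E(r;\theta_1,\theta_2)=O(r^{2/3}\Lambda(r)^{1/3})$ uniformly in
$\theta_1,\theta_2$.
\end{theorem}

\begin{theorem}\label{t:mob}
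The hypothesis of Theorem~\ref{t:int} holds

\smallskip\noindent{\rm (i)} with any $\kappa>2$, for every integer sequence of at most
polynomial growth that is odd exactly at the square-free integers;

\smallskip\noindent{\rm (ii)} with $\kappa=0$, for the $\pm1$-valued Thue--Morse sequence.
\end{theorem}

Part (i) covers $\mu$, $\mu^2$, and every realization of the Rademacher random multiplicative
function. We know of no earlier power saving for the zeroes of $F_\mu$.

In \cite{BBS2}, equidistribution near the circle $|z|=r$ was proved on the scale $r^{1-c}$,
with $c<2/21$ for $\mu^2$ and $c<1/6$ for random multiplicative functions, and on the scale
$r\exp(-c\sqrt{\log r})$ for the Thue--Morse sequence. That work also allows weights other
than $1/n!$, which we do not treat. By \eqref{eq:main}, every disk of radius
$\rho=r^{2/3}\Lambda(r)^{1/3}$ centered on $|z|=r$ contains a point where
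$\log|F_\xi|\ge|z|-O(\rho^2/r)$. With \cite[Proposition~1]{BBS2}, this gives the scale
$r^{1-c}$ with any $c<1/3$ for all the sequences in Theorem~\ref{t:mob}.

\subsection{}
Estimate \eqref{eq:main} is optimal up to the power of the logarithm. Indeed, for bounded
$\xi$, the Jensen inequality and the Parseval identity show that the mean of $\log|F_\xi|$
over $|z|=r$ is at most $r-\frac14\log r+O(1)$. One could hope that (b) holds uniformly in
$\theta_1,\theta_2$. It does not.

\begin{theorem}\label{t:sharp}
For every $y\colon\bZ_+\to\{0,1\}$ there are a bounded integer sequence $\xi\equiv y\pmod2$
and $c>0$ such that $F_\xi$ has only finitely many zeroes in the region
$\{|\arg z|\le c|z|^{-1/3}\}$.
\end{theorem}

For this $\xi$ we have $|E(r;-cr^{-1/3},cr^{-1/3})|\ge cr^{2/3}/\pi-O(1)$. Taking $y=\mu^2$,
we see that the exponent $2/3$ in (c) is sharp in the class of Theorem~\ref{t:mob}(i). We do
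not know whether it can be lowered for $\mu$ itself, nor the best power of the logarithm in
\eqref{eq:main}.

\section{Subharmonic preliminaries}

Below, $F=F_\xi$. The letters $c$ and $C$ denote positive constants, which may depend on
$\xi$ and on fixed parameters, and may change from line to line.

\subsection{}
Under \eqref{eq:sub}, $|F(z)|\le e^{|z|+o(|z|)}$. The functions $v_t(z)=t^{-1}\log|F(tz)|$,
$t\ge1$, are precompact in $L^1_{\rm loc}(\bC)$. The set $\mathcal L(F)$ of their
subharmonic limits as $t\to\infty$ is invariant under $v\mapsto t^{-1}v(t\,\cdot)$, and its
elements satisfy $v(z)\le|z|$; see \cite[Section~3.1]{BNS}.

We call the ray through $\omega\in\bT$ \emph{maximal} if $v(\omega)=1$ for all
$v\in\mathcal L(F)$. This means completely regular growth with indicator $1$ on that ray.
Thus, $\xi$ is an $L$-sequence exactly when all rays are maximal.

\begin{lemma}\label{l:hole}
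The ray through $\omega$ is not maximal if and only if there are a neighbourhood $U$ of
$\omega$, $c>0$, and $t_j\to\infty$ such that $|F(z)|\le e^{|z|-ct_j}$ for $z\in t_jU$.
\end{lemma}

\begin{proof}
If $v_{t_j}\to v$ and $v(\omega)<1$, the bound follows for large $j$ from the upper
semicontinuity of $v$ and Hartogs' lemma. Conversely, if the bound holds, then every limit
of $(v_{t_j})$ is at most $|z|-c$ almost everywhere on $U$. By the sub-mean inequality, the
same is true at $\omega$.
\end{proof}

We will also use \cite[Lemma~3.3.1]{BNS}, in the following form.

\begin{propA}
Let $F$ have exponential type, and let $\sigma\subset\bT$ be closed and non-empty. Suppose
that the indicator of $F$ does not exceed $\max_{\zeta\in\sigma}{\rm Re}\,(\zeta e^{\im\theta})$,
and that the rays through $\bar\zeta$, $\zeta\in\sigma$, are maximal. Then \eqref{eq:crg}
holds.
\end{propA}

\subsection{}
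Given $R>0$ and an arc $I\subset\bR/2\pi\bZ$ of length $\beta$, put
\[
Q_I=\{te^{\im\theta}\colon\theta\in I,\ |t-R|\le3\beta R\}.
\]

\begin{lemma}\label{l:harnack}
Let $u\ge0$ in the annulus $\{R/2<|z|<2R\}$, and let $u-|z|^2/(2R)$ be superharmonic there.
If $\beta\le1/30$, then
\[
\frac1\beta\int_Iu(Re^{\im\theta})\,\rd\theta\le C\Bigl(\inf_{Q_I}u+\beta^2R\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $z_0\in Q_I$ and put $s=5\beta R$. The disk $\mathcal D=\{|z-z_0|<2s\}$ lies in the
annulus, and the arc $\gamma=\{Re^{\im\theta}\colon\theta\in I\}$ lies in $\{|z-z_0|\le s\}$.
The function $U=u+(4s^2-|z-z_0|^2)/(2R)$ is non-negative and superharmonic in $\mathcal D$.
It suffices to bound its mean over $\gamma$ by $CU(z_0)$.

By the Riesz representation, we need to do this only for positive harmonic functions and
for the Green functions $g(\cdot,\zeta)$ of $\mathcal D$. For the former, and for the latter
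with $|\zeta-z_0|\ge3s/2$, this is Harnack's inequality. For the remaining $\zeta$, we have
$g(z_0,\zeta)\ge\log\frac43$, while $g(z,\zeta)\le\log(4s/|z-\zeta|)$ has a bounded mean over
the arc $\gamma$ of length $s/5$.
\end{proof}

\section{Proof of Theorem~\ref{t:crit}}

\subsection{}
We use the standard bounds for the tails of the Poisson distribution: for $t,d>0$,
\begin{equation}\label{eq:poisson}
\sum_{k\le t-d}\frac{t^k}{k!}\le e^{t-d^2/(2t)},\qquad
\sum_{k\ge t+d}\frac{t^k}{k!}\le e^{t-d^2/(2(t+d))}.
\end{equation}

\begin{lemma}\label{l:fourier}
Let $0<a<b$ and $G(\theta)=\int_a^be^{-t}F(te^{\im\theta})\,\rd t$. If $d>0$ and
$a+d\le n\le b-d$, then
\[
\Bigl|\xi(n)-\frac1{2\pi}\int_{-\pi}^\pi G(\theta)e^{-\im n\theta}\,\rd\theta\Bigr|
\le2|\xi(n)|\,e^{-d^2/(2b)} .
\]
\end{lemma}

\begin{proof}
The $n$-th Fourier coefficient of $G$ is $\xi(n)\int_a^be^{-t}t^n\,\rd t/n!$. The same
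integral over $(0,\infty)$ equals $1$. Its parts over $(0,a)$ and $(b,\infty)$ equal
$e^{-a}\sum_{k>n}a^k/k!$ and $e^{-b}\sum_{k\le n}b^k/k!$. Now apply \eqref{eq:poisson}.
\end{proof}

\subsection{}\label{s:construct}
Suppose that the ray through $\bar\la$ is not maximal, and take $U$, $c$, $t_j$ from
Lemma~\ref{l:hole}. Choose $\e>0$ and an open arc $J\ni\la$ so that $t\bar\zeta\in U$ for
$1\le t\le1+3\e$ and $\zeta\in J$. Apply Lemma~\ref{l:fourier} with $a=t_j$, $b=(1+3\e)t_j$,
$d=\e t_j$. We have $|G|\le e^{o(t_j)}$ everywhere, and $|G(\theta)|\le3\e t_je^{-ct_j}$ when
$e^{-\im\theta}\in J$.

Let $\nu_j$ be the image of $G(\theta)\,\rd\theta/2\pi$ under $\zeta=e^{-\im\theta}$,
restricted to $\bT\setminus J$. Then \eqref{eq:gap} holds for large $j$, with
$N_j=\lceil(1+\e)t_j\rceil$ and a small $\delta>0$.

\subsection{}
Conversely, let $\la$ be a local gap. Put $a_j(n)=\int\zeta^n\,\rd\nu_j$ and
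$t_j=(1+\delta/2)N_j$. Let $U$ be a small neighbourhood of $\bar\la$, and let $z\in t_jU$,
$r=|z|$. Since $\nu_j$ does not charge $J$,
\[
|F_{a_j}(z)|=\Bigl|\int e^{z\zeta}\,\rd\nu_j(\zeta)\Bigr|\le e^{r-cN_j}.
\]
In the series for $F_\xi(z)-F_{a_j}(z)$, the terms with $N_j\le n\le(1+\delta)N_j$ contribute
at most $e^{r-\delta N_j}$. By the Cauchy--Schwarz inequality and \eqref{eq:poisson}, the
other terms contribute at most
\[
\Bigl(\sum_{n\ge0}(|\xi(n)|+\|\nu_j\|)^2\frac{r^n}{n!}\Bigr)^{1/2}e^{r/2-cN_j}
\le e^{r-cN_j+o(N_j)}.
\]
By Lemma~\ref{l:hole}, the ray through $\bar\la$ is not maximal. \hfill$\Box$

\subsection{}\label{s:wiener}
Let us indicate how the theorem of \cite{BBS1} follows. If a Wiener sequence is not an
$L$-sequence, then, since $\xi(n)=O(\sqrt n)$, the measures of Section~\ref{s:construct} have
norms $O(N_j^C)$. Take a non-zero smooth function $\chi(\zeta)=\sum_mc_m\zeta^m$ supported in
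$J$. Then $\sum_mc_m\xi(n+m)\to0$ uniformly on the middle thirds of the blocks in
\eqref{eq:gap}. The mean square of this expression over these thirds tends to the integral of
$|\chi|^2$ against the suitably oriented spectral measure. Hence that measure does not have
full support.

\section{Proof of Theorem~\ref{t:finite}}

\subsection{}\label{s:cutoff}
We start with a construction that will also serve in the next section. Let $\la$ be a local
gap of a sequence $\xi$. Denote by $B_j$ the set of integers in $[N_j,(1+\delta)N_j]$, and by
$B_j'$ its middle third. Choose $0<\tau<\pi$ so that
$\bT\setminus J\subset\{-\la e^{\im\theta}\colon|\theta|\le\tau\}$, and put
$\eta=(\pi-\tau)/4$. The entire functions
\[
\Psi_j(z)=\int_{|\theta|\le\tau}e^{\im\theta z}\,\rd\nu_j(-\la e^{\im\theta})
\]
have type at most $\tau$ and are bounded by $\|\nu_j\|$ on $\bR$. For $n\in B_j$, we have
$|\xi(n)-(-\la)^n\Psi_j(n)|\le e^{-\delta N_j}$.

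Choose integers $k_j\to\infty$ with $k_j=o(N_j)$ and $e^{k_j}\ge\|\nu_j\|$, and put
\[
\varphi_j(z)=\Bigl(\frac{\sin(\eta z/k_j)}{\eta z/k_j}\Bigr)^{k_j}.
\]
This is the Fourier transform of a probability measure on $[-\eta,\eta]$. It tends to $1$
locally uniformly, and $|\varphi_j(x)|\le e^{-k_j}$ for real $|x|\ge ek_j/\eta$. Therefore,
for large $j$, $n\in B'_j$, and $m\in\bZ$,
\begin{equation}\label{eq:cut}
|\Psi_j(n+m)\varphi_j(m)|\le
\begin{cases}|\xi(n+m)|+1,&n+m\in B_j,\\ 1,&n+m\notin B_j.\end{cases}
\end{equation}

\subsection{}
On a block where $\xi$ is $q$-periodic, it is a combination of the sequences $\zeta^n$,
$\zeta^q=1$, with bounded coefficients. So infinitely many such blocks $[N,(1+\delta)N]$
produce a local gap.

For the converse we use Szeg\H o's prediction argument, as presented in
\cite[Section~3]{BSW}. Let $\xi$ take $A$ values, at mutual distances at least $d>0$, and let
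$\la$ be a local gap. For $n\in B'_j$, consider
\[
b(m)=(-\la)^{n+m}\Psi_j(n+m)\varphi_j(m),\qquad m\in\bZ .
\]
By \eqref{eq:cut}, $|b|\le\max|\xi|+1$. Also, $b(m)=\int\zeta^m\,\rd\varpi$ for some measure
$\varpi$ on the arc $Y=\{-\la e^{\im\theta}\colon|\theta|\le\tau+\eta\}$. Fix a smooth function
$\chi$ equal to $1$ on $Y$ and supported on a closed arc $Y'\ne\bT$. For every polynomial
$P(\zeta)=\sum_{m\le D}p_m\zeta^m$,
\[
\Bigl|\sum_mp_mb(m)\Bigr|=\Bigl|\int P\chi\,\rd\varpi\Bigr|
=\Bigl|\sum_m\widehat{P\chi}(m)b(m)\Bigr|\le C\|P\chi\|_{C^1(\bT)} .
\]
The capacity of $Y'$ is less than $1$, so some monic polynomial has modulus less than $1$ on
$Y'$. Taking for $P$ a high power of it, we make the right-hand side less than $d/4$.

For fixed $m$, $b(m)-\xi(n+m)\to0$ as $j\to\infty$, uniformly in $n\in B_j'$. Hence
$|\sum_mp_m\xi(n+m)|<d/2$ for $n\in B'_j$ and large $j$. Since $p_D=1$, the tuple
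$(\xi(n),\dots,\xi(n+D-1))$, $n\in B_j'$, determines $\xi(n+D)$. Two of the first $A^D+1$
tuples coincide. So, after the first $A^D$ elements of $B_j'$, the sequence $\xi$ is periodic
on $B_j'$ with period $q=(A^D)!$. \hfill$\Box$

\subsection{Proof of the Corollary}
Both conditions are necessary by Theorem~\ref{t:finite}. Suppose that the support condition
holds and $\xi$ is not an $L$-sequence. Then $\xi$ coincides with one and the same
$q$-periodic function $g$ on infinitely many blocks $[N,(1+\delta)N]$, and $g\not\equiv0$.
Take $n_0\ge1$ with $g(n_0)\ne0$. Write $n_0=dr$, where $(r,q)=1$ and all primes dividing $d$
divide $q$.

Let $a\equiv1\pmod q$ be so large that $b=a+q\le(1+\delta/2)a$. Choose $m=dm'$ with
$m'\equiv r\pmod q$ and $m'\equiv1\pmod{ab}$, so that $am$ and $bm$ lie in one distant block.
Then $(m,ab)=1$ and $am\equiv bm\equiv n_0\pmod q$. Hence
$\xi(a)\xi(m)=\xi(b)\xi(m)=g(n_0)\ne0$. Thus $\xi(a)$ equals a constant $\gamma\ne0$ for all
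large $a\equiv1\pmod q$.

Given $n\ge1$, choose a large $a\equiv1\pmod{qn}$ with $an$ in one of the blocks. Then
$\gamma\xi(n)=\xi(an)=g(n)$, so $\xi$ is periodic. \hfill$\Box$

\section{Proof of Theorem~\ref{t:stat}}

Extend $\xi$ to a stationary sequence on $\bZ$. Let $\bP$ be its law on $\bC^\bZ$, and let
$S$ be the shift. By the ergodic decomposition, we may assume that $\bP$ is ergodic.
Tanny~\cite{Ta} proved that for every non-negative ergodic stationary sequence $X_n$, the
upper limit of $X_n/n$ is almost surely $0$ or almost surely $\infty$. Applied to
$\log^+|\xi(n)|$, this shows that \eqref{eq:sub} holds almost surely.

A sequence $a\in\bC^\bZ$ is \emph{generic} if $N^{-1}\sum_{0\le n<N}\delta_{S^na}\to\bP$
weakly. Almost every sequence is generic.

\subsection{}
Without moments, we have no control of the large values of $\xi$. They are rare, however,
and we will remove them by a band-limited multiplier found by counting dimensions.

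\begin{lemma}\label{l:interp}
Suppose that $\la$ is a local gap of some generic sequence $\xi$. Then there is $\tau'<\pi$
such that $\bP$-almost every $a$ has the form $a(n)=(-\la)^n\Psi(n)$, $n\in\bZ$, where $\Psi$
is an entire function of exponential type with indicator $h_\Psi(\theta)\le\tau'|\sin\theta|$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{s:cutoff}. Let $PW_s$ be the Paley--Wiener space of
entire functions of type at most $s$ that belong to $L^2(\bR)$. For $s\le\pi$, its norm
equals the $\ell^2(\bZ)$-norm, and its bounded sets are normal families. Let $e_n$ be the
reproducing kernel of $PW_\eta$ at $n\in\bZ$, so that $\|e_n\|^2=\eta/\pi$.

The empirical measures of $S^n\xi$ over $n\in B_j$, and over $n\in B'_j$, tend to $\bP$.
So we can fix $K$ such that, for large $j$, the set $Z_j=\{n\in B_j\colon|\xi(n)|\ge K\}$ has
at most $\eta|B_j|/(100\pi)$ elements. Let $\Pi_j$ be the orthogonal projection of $PW_\eta$
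onto the span of $\{e_n\colon n\in Z_j\}$, and let $(g_i)$ be an orthonormal basis of this
span. Then
\[
\sum_{n\in\bZ}\|\Pi_je_n\|^2=\sum_i\sum_{n\in\bZ}|g_i(n)|^2\le|Z_j| .
\]
Hence the set $\mathcal G_j=\{n\in B'_j\colon\|\Pi_je_n\|^2\le\eta/(2\pi)\}$ contains at least
half of $B'_j$. For $n\in\mathcal G_j$, put
\[
M_{j,n}(z)=(e_n-\Pi_je_n)(n+z),\qquad H_{j,n}(z)=\Psi_j(n+z)\varphi_j(z)M_{j,n}(z).
\]
Then $\|M_{j,n}\|\le1$, $M_{j,n}(0)\ge\eta/(2\pi)$, and $M_{j,n}(m)=0$ when $n+m\in Z_j$. By
\eqref{eq:cut}, $|H_{j,n}|\le(K+1)|M_{j,n}|$ on $\bZ$. Since $H_{j,n}\in PW_{\tau+2\eta}$ and
$\tau+2\eta<\pi$, we get $\|H_{j,n}\|\le K+1$.

Consider the closed set
\[
\mathcal K=\bigcap_k\overline{\{S^n\xi\colon n\in\mathcal G_j,\ j\ge k\}} .
\]
By weak convergence, each of these decreasing closed sets has measure at least $\frac12$.
So $\bP(\mathcal K)\ge\frac12$.

Let $a\in\mathcal K$. Then $a=\lim S^{n_j}\xi$ along a subsequence of $j$'s, with
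$n_j\in\mathcal G_j$. Passing to a further subsequence, we may assume that
$(-\la)^{n_j}\to\omega$, and that $M_{j,n_j}\to M\in PW_\eta$ and
$H_{j,n_j}\to H\in PW_{\tau+2\eta}$ locally uniformly. Here $M(0)\ne0$. The entire functions
$\Psi_j(n_j+z)$ converge uniformly on every circle free of zeroes of $M$, and hence inside it.
Their limit $\Psi$ is entire, $\Psi M=H$, and $a(m)=\omega(-\la)^m\Psi(m)$ for $m\in\bZ$.

An entire quotient of two functions of exponential type has exponential type. The function
$M$ is bounded on $\bR$, so it has completely regular growth, and therefore $h_\Psi=h_H-h_M$
(see \cite[Chapters I, III, V]{Levin} for these facts). Since
$h_M(\theta)\ge-h_M(\theta+\pi)\ge-\eta|\sin\theta|$, we obtain
$h_\Psi(\theta)\le\tau'|\sin\theta|$ with $\tau'=\tau+3\eta<\pi$.

Thus every $a\in\mathcal K$ has the required form. This form is preserved by shifts, and
$\bP(\bigcup_nS^n\mathcal K)=1$ by ergodicity.
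\end{proof}

\subsection{}
Let $a$ and $\Psi$ be as in the lemma. The Borel transform $\psi$ of $\Psi$ is analytic off
the segment $[-\im\tau',\im\tau']$, and $\Psi(z)=\frac1{2\pi\im}\oint e^{zs}\psi(s)\,\rd s$,
where the contour surrounds this segment and may be taken arbitrarily close to it. The
function
\[
w\mapsto\frac1{2\pi\im}\oint\frac{\psi(s)\,\rd s}{w+\la e^s}
\]
equals $f_a(w)$ for $|w|>1$ and $-\sum_{n<0}a(n)w^{-n-1}$ for $|w|<1$. It is analytic across
the open arc $J_\la=\bT\setminus\{-\la e^{\im\theta}\colon|\theta|\le\tau'\}$, which contains
$\la$.

Let $\Gamma$ be the set of all local gaps of all generic sequences. Countably many of the
arcs $J_\la$, $\la\in\Gamma$, cover $\Gamma$. Let $\sigma$ be the complement of their union in
$\bT$. For almost every $a$, the function $f_a$ is analytic in $\bC\setminus\sigma$, and no
point of $\sigma$ is a local gap of $a$. Since $f_a\not\equiv0$ and $f_a(\infty)=0$, the set
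$\sigma$ is non-empty.

The function $f_a$ is the Borel transform of $F_a$. By P\'olya's theorem
\cite[Chapter I]{Levin}, the indicator of $F_a$ is at most
$\max_{\zeta\in\sigma}{\rm Re}\,(\zeta e^{\im\theta})$. By Theorem~\ref{t:crit}, the rays
through $\bar\zeta$, $\zeta\in\sigma$, are maximal. Proposition~A gives \eqref{eq:crg}.
Finally, each point of $\sigma$ is an extreme point of the conjugate diagram of $F_a$, hence
a singular point of $f_a$. \hfill$\Box$

\section{Proof of Theorem~\ref{t:int}}

We use the method of Carlson~\cite{Ca} and P\'olya, in which an integer Hankel determinant
vanishes because it is small. A finite-block version for a single short arc appears in Sun
and Wang~\cite[Lemma~4.3]{SW}. We need the gain to add up over many short arcs, and we need
it on every scale.

\subsection{}
In this section, $\|\cdot\|$ and $\|\cdot\|_X$ denote the $L^2(\rd\theta/2\pi)$-norms over
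the circle and over its subset $X$.

\begin{lemma}\label{l:conc}
Let $\Omega$ be a union of $M$ disjoint arcs of length $\beta\le1$. Let
$n=\lceil30/\beta\rceil$, and let the integer $k\ge1$ satisfy $\sqrt{Mn}\,e^{-k}\le\frac14$.
Then there is an $Mk$-dimensional space of polynomials $P$ in $x=e^{-\im\theta}$, of degree
less than $2nk$, such that
\[
\|P\|_{\Omega^c}\le2\sqrt{Mn}\,e^{-k}\|P\| .
\]
\end{lemma}

\begin{proof}
First, let $I=\{|\theta|\le\beta/2\}$. The polynomial $\Delta=(1+x+\dots+x^{n-1})/n$
satisfies $|\Delta|\ge2/\pi$ for $|\theta|\le\pi/n$, and $|\Delta|\le2\pi/(n\beta)\le\pi/15$
off $I$. Consider the $k$-dimensional space of polynomials $P=p(x^n)\Delta^k$ with
$\deg p<k$. Since $p(x^n)$ has period $2\pi/n$ in $\theta$,
\[
\|P\|\ge n^{-1/2}(2/\pi)^k\|p\|,\qquad\|P\|_{I^c}\le(\pi/15)^k\|p\| .
\]
As $\pi^2/30<1/e$, we get $\|P\|_{I^c}\le\e\|P\|$ with $\e=\sqrt n\,e^{-k}$.

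By rotation, each arc $I_s$ of $\Omega$ has such a space. Take $P_s$ in the $s$-th space, and
put $P=\sum P_s$, $P^*=\sum P_s\mathbf 1_{I_s}$, and $\Sigma=(\sum\|P_s\|^2)^{1/2}$. Then
$\|P^*\|\ge\sqrt{1-\e^2}\,\Sigma\ge\frac34\Sigma$ and
$\|P-P^*\|\le\e\sqrt M\,\Sigma\le\frac14\Sigma$. Hence $\|P\|\ge\frac12\Sigma$. So the sum of
the spaces is direct, and $\|P\|_{\Omega^c}\le\|P-P^*\|\le2\e\sqrt M\|P\|$.
\end{proof}

\subsection{}
Let $R$ be large, and put $K=\log^\kappa R$. Since $\xi$ grows polynomially, there is a
constant $B$ such that
\[
u(z)=|z|+B\log R-\log|F(z)|\ge0,\qquad R/2<|z|<2R .
\]
This function satisfies the hypothesis of Lemma~\ref{l:harnack}.

Consider the dyadic arcs of lengths $\beta=2\pi\cdot2^{-i}$ with $\beta_0\le\beta\le\beta_1$.
Here $\beta_1=2\pi/256$, and $\beta_0$ is the least such length with $\beta_0^2R\ge K\log^2R$.
We call a dyadic arc $I$ of length $\beta$ \emph{deep} if $u\ge\beta^2R$ on $Q_I$.

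\begin{lemma}\label{l:deep}
The union $\Omega$ of the deep arcs of length $\beta$ satisfies
\[
|\Omega|\le\frac{CK\log R}{\beta^2R}\,.
\]
\end{lemma}

\begin{proof}
Put $T=\beta^2R$, $N=\lfloor R\rfloor$, $L=\lceil\beta R\rceil$, and
$D=\lfloor c_0L/\log^\kappa N\rfloor$. Then $\sqrt N\log N\le L\le N$. By hypothesis, the
integer matrix
\[
H=\bigl(\xi(N+i+j)\bigr)_{0\le i\le L-D,\ 0\le j\le D}
\]
has trivial kernel. Hence $\det(H^*H)\ge1$, that is, the product of the $D+1$ singular values
of $H$ is at least $1$. Each of them is at most $R^C$.

Apply Lemma~\ref{l:fourier} with $a=R-3\beta R$, $b=R+3\beta R$, and $d=\beta R$. We have
$|G|\le R^C$ everywhere and $|G|\le R^Ce^{-T}$ on $\Omega$. On $[N,N+L]$, the Fourier
coefficients of $G$ differ from $\xi$ by at most $R^Ce^{-T/4}$. For $p\in\bC^{D+1}$, put
$P(\theta)=\sum_jp_je^{-\im j\theta}$. Then
\[
(Hp)_i=\frac1{2\pi}\int_{-\pi}^\pi G(\theta)P(\theta)e^{-\im(N+i)\theta}\,\rd\theta
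+O\bigl(R^Ce^{-T/4}\|P\|\bigr),
\]
and Bessel's inequality gives
\begin{equation}\label{eq:Hp}
\|Hp\|_{\ell^2}\le R^C\bigl(e^{-T/4}\|P\|+\|P\|_{\Omega^c}\bigr).
\end{equation}

Let $M$ be the number of deep arcs of length $\beta$, $n=\lceil30/\beta\rceil$, and
$k=\lfloor D/(2n)\rfloor$. Then $k\asymp\beta D\asymp T/K\ge\log^2R$, $k\le T/4$, and
$Mn\le R^C$. So Lemma~\ref{l:conc} applies. By \eqref{eq:Hp},
$\|Hp\|_{\ell^2}\le R^Ce^{-k}\|p\|_{\ell^2}$ on a subspace of dimension $Mk$. By the min-max
principle, at least $Mk$ singular values of $H$ do not exceed $R^Ce^{-k}$. Consequently,
\[
1\le R^{C(D+1)}e^{-Mk^2},
\]
and
\[
|\Omega|=M\beta\le\frac{C\beta D\log R}{k^2}\le\frac{CK\log R}{T}\,.\qedhere
\]
\end{proof}

\subsection{}
Now we prove \eqref{eq:main}. By Lemma~\ref{l:deep}, for large $R$ no arc of length $\beta_1$
is deep. The circle is covered by the maximal deep arcs and by the non-deep arcs of length
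$\beta_0$.

By Lemma~\ref{l:harnack}, the mean of $u(Re^{\im\theta})$ over a non-deep arc of length
$\beta$ is at most $C\beta^2R$. The same bound holds for a maximal deep arc, because its
dyadic parent is not deep and $u\ge0$. By Lemma~\ref{l:deep}, the maximal deep arcs of each
given length contribute at most $CK\log R$ to the integral of $u$. There are $O(\log R)$
lengths, so
\[
\int_{-\pi}^\pi u(Re^{\im\theta})\,\rd\theta\le C\beta_0^2R+CK\log^2R\le CK\log^2R .
\]
It remains to note that $\bigl|\log|F|-R\bigr|\le u+B\log R$ on $|z|=R$.

\subsection{}
We deduce (a)--(c). Put $v=\log|F|-|z|$ and $z=te^{\im\theta}=e^{s+\im\theta}$. For smooth
$\phi$ with compact support in $\bC\setminus\{0\}$,
\[
\sum_{F(z)=0}\phi(z)-\frac1{2\pi}\iint\phi\,\rd t\,\rd\theta
=\frac1{2\pi}\iint v\,(\phi_{ss}+\phi_{\theta\theta})\,\rd s\,\rd\theta .
\]
We majorize and minorize the indicator of the set
$\{r/2<|z|\le r,\ \theta_1\le\arg z\le\theta_2\}$ by products $\phi=p(s)q(\theta)$. The factors
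are the indicators of the two intervals, smoothed within distances $\alpha$ and $\beta$ of
their endpoints, so that $|p''|\le C\alpha^{-2}$ and $|q''|\le C\beta^{-2}$. By
\eqref{eq:main}, the number of zeroes in this set differs from $(\theta_2-\theta_1)r/(4\pi)$ by
at most
\begin{equation}\label{eq:count}
C\Bigl(\alpha r+\frac{\Lambda(r)}\alpha+\beta r+\frac{W(\theta_1)+W(\theta_2)}{\beta^2}\Bigr),
\end{equation}
where
\[
W(\theta_0)=\int_{r/4}^{2r}\int_{|\theta-\theta_0|\le\beta}
|v(te^{\im\theta})|\,\rd\theta\,\frac{\rd t}t\,.
\]
We take $\alpha=\sqrt{\Lambda(r)/r}$.

For (a), take $q\equiv1$; then the terms with $\beta$ are absent. For (c), use
$W\le C\Lambda(r)$ and take $\beta=(\Lambda(r)/r)^{1/3}$.

For (b), take $\beta=2^{-j/2}$ when $2^j\le r<2^{j+1}$. Then $W\le W_j$, where $W_j$ is the
same integral taken over $2^{j-2}\le t\le2^{j+2}$. By \eqref{eq:main},
$\int W_j(\theta_0)\,\rd\theta_0\le C\beta\Lambda(2^j)$. By the Borel--Cantelli lemma, for
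almost every $\theta_0$ we have $W_j(\theta_0)\le j^2\beta\Lambda(2^j)$ for all large $j$. If
$\theta_1$ and $\theta_2$ have this property, \eqref{eq:count} is
$O(\sqrt r\,\Lambda(r)\log^2r)$.

In each case, summing over the radii $r,r/2,r/4,\dots$ completes the proof. \hfill$\Box$

\section{Proof of Theorem~\ref{t:mob}}

\subsection{}
A recurrent sequence of small order cannot vanish on many independent progressions.

\begin{lemma}\label{l:sieve}
Let $y\colon\bZ\to\bF_2$ be a non-zero solution of a linear recurrence of order $d$ over
$\bF_2$, whose first and last coefficients equal $1$. Suppose that $y$ vanishes on
$m_1\bZ,\dots,m_k\bZ$, where the $m_i$ are odd and pairwise coprime. Then $d\ge2^k$.
\end{lemma}

\begin{proof}
Over the algebraic closure of $\bF_2$, expand $y$ in generalized eigenvectors of the shift
$S$:
\[
y(n)=\sum_{\alpha\in A}\alpha^nc_\alpha(n),\qquad1\le|A|\le d,\quad0\notin A .
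\]
Each $c_\alpha$ is non-zero and is annihilated by $(S-1)^{2^s}=S^{2^s}-1$ for some $s$. So it
is $2^s$-periodic, and for odd $m$ the sequence $t\mapsto c_\alpha(mt)$ is again non-zero and
$2^s$-periodic. Thus $t\mapsto\alpha^{mt}c_\alpha(mt)$ is a non-zero generalized eigenvector
with eigenvalue $\alpha^m$.

Let $U_i$ be the group of roots of unity of order dividing $m_i$. Since $y(m_it)\equiv0$, and
generalized eigenvectors with distinct eigenvalues are independent, the set $A$ has the
following property: for each $\alpha\in A$ and each $i\le k$, the coset $\alpha U_i$ contains
another element of $A$.

A non-empty set with this property has at least $2^k$ elements. Indeed, the product
$U_1\cdots U_k$ is direct, so two distinct elements of $A\cap\alpha U_k$ lie in different
cosets of $U_1\cdots U_{k-1}$. The intersection of $A$ with each of these two cosets has the
property for $k-1$, and we conclude by induction.
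\end{proof}

\subsection{}
We prove (i), with $c_0=\frac12$. Suppose that $\xi$ obeys a recurrence of order
$D\le L/\log^\kappa N$ on $[N,N+L]$, where $\sqrt N\log N\le L\le N$ and $N$ is large. We may
take its coefficients to be coprime integers. Reduce them modulo $2$, and discard the zero
coefficients at both ends. We find that, on $I=[N+D,N+L-D]$, the sequence $\mu^2\bmod2$
coincides with a solution $y\colon\bZ\to\bF_2$ of a recurrence of order $d\le D$ whose first
and last coefficients equal $1$.

There are $6x/\pi^2+O(\sqrt x)$ square-free integers up to $x$. So $I$ contains one of them,
and $y\not\equiv0$.

Let $k$ be the least integer with $2^k>D$, and let $m_1<\dots<m_k$ be the squares of the
first $k$ odd primes. Then $m_k=O((\log N\log\log N)^2)$, and since $\kappa>2$, we have
$m_kD=o(L)$. Hence $I$ contains $d$ consecutive multiples of each $m_i$, and $y$ vanishes at
them. The shift $S$ acts invertibly on the $d$-dimensional space of solutions. By the
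Cayley--Hamilton theorem for $S^{m_i}$, the sequence $t\mapsto y(m_it)$ satisfies a recurrence
of order $d$ with non-zero first and last coefficients. Therefore, it vanishes identically.
Lemma~\ref{l:sieve} gives $d\ge2^k>D$, a contradiction.

\subsection{}
For (ii), let $\xi(n)=(-1)^{s(n)}$, where $s(n)$ is the sum of the binary digits of $n$.
Allouche, Peyri\`ere, Wen, and Wen proved that $\det(\xi(i+j))_{0\le i,j\le D}\ne0$ for every
$D$ (\cite{APWW}; see also \cite{BH}).

The interval $[N,N+L]$ contains a block $[a2^\ell,(a+1)2^\ell)$ with $2^\ell>L/4$. On this
block, $\xi(a2^\ell+n)=\xi(a)\xi(n)$. A recurrence of order $D\le L/8$ on $[N,N+L]$ would
therefore make the determinant above vanish. So we may take $\kappa=0$ and $c_0=\frac18$.
\hfill$\Box$

\section{Proof of Theorem~\ref{t:sharp}}

We round the constant sequence $1$ to integers of the prescribed parity, and pass each
rounding error on to the later terms through a filter that is exponentially small at low
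frequencies. This is the idea of sigma-delta quantization, whose exponential accuracy was
discovered by G\"unt\"urk~\cite{Gu}. The size $e^{-c/b}$ on an arc of length $b$ is the one
familiar from Borwein and Erd\'elyi~\cite{BE}.

\subsection{}
Let
\[
Q(x)=(1-x)^2\exp\Bigl(-\frac x{1-x}\Bigr)=\sum_{j\ge0}c_jx^j,\qquad c_0=1 .
\]
In the unit disk, ${\rm Re}\,\frac x{1-x}\ge-\frac12$. Hence $Q'$ is bounded there, and
$\sum|c_j|<\infty$. Put $b_m=(m+8)^{-1/3}$ and $Q_m(x)=Q((1-b_m)x)=\sum_jq_{m,j}x^j$.

If $x=(1-b_m)e^{\im\phi}$ with $|\phi|\le b_m$, then $|1-x|\le2b_m$ and
${\rm Re}\,(1-x)\ge b_m$. So ${\rm Re}\,\frac1{1-x}\ge\frac1{4b_m}$, and
\begin{equation}\label{eq:filter}
|Q_m(e^{\im\phi})|\le Ce^{-1/(4b_m)},\qquad|\phi|\le b_m .
\end{equation}
Since $q_{n,0}=1$, we can choose $u_0,u_1,\ldots\in[-1,1]$ successively so that
\[
\xi(n)=1+\sum_{m\le n}u_mq_{m,n-m}
\]
is an integer congruent to $y(n)$ modulo $2$. Then $|\xi(n)|\le1+\sum|c_j|$.

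\subsection{}
We have $F_\xi(z)-e^z=\sum_mu_m\Phi_m(z)$, where
\[
\Phi_m(z)=\sum_{j\ge0}q_{m,j}\frac{z^{m+j}}{(m+j)!}
=\frac1{2\pi\im}\oint_{|\zeta|=1}e^{z\zeta}Q_m(1/\zeta)\,\frac{\rd\zeta}{\zeta^{m+1}}\,.
\]
Let $r=|z|$ be large, and let $|\arg z|\le\frac14r^{-1/3}$.

Suppose first that $r/2\le m\le2r$. Then $b_m\asymp r^{-1/3}$ and $|\arg z|\le b_m/2$. In the
integral we use \eqref{eq:filter} for $|\arg\zeta|\le b_m$, and the bound
$|e^{z\zeta}|\le e^{r\cos(b_m/2)}$ elsewhere. This gives $|\Phi_m(z)|\le\exp(r-cr^{1/3})$.

For the other $m$ we use the series. By \eqref{eq:poisson}, all the terms with $m+j>2r$ or
$m+j\le3r/4$ contribute $O(e^{(1-c)r})$ in total. In the remaining terms, $m<r/2$ and
$j>r/4$, so that $|q_{m,j}|\le|c_j|\exp(-cr^{2/3})$. They contribute $O(\exp(r-cr^{2/3}))$.

Altogether, $|F_\xi(z)-e^z|\le\exp(r-c_1r^{1/3})$ with some $c_1>0$. On the other hand,
$|e^z|\ge\exp(r-\frac12r(\arg z)^2)$. Hence $F_\xi(z)\ne0$ whenever $r$ is large and
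$|\arg z|\le\min(\frac14,\sqrt{c_1})\,r^{-1/3}$. \hfill$\Box$

\end{document}
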